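\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tor}{Tor}

\title{The optimal constant in Remak's bound for the regulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Remak, a primitive number field with absolute discriminant $D$ and unit rank $r$ has
regulator $R\gg(\log D)^r$. In the totally real case the optimal constant was known only in degrees $2$
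and $3$. We prove that $R\geq((\log D-c_n)/(2n-2))^r$ for every order of large discriminant in a primitive
field of degree $n$, with $c_n$ explicit. The proof compares the syzygies of a lattice ideal attached to
the units with the heights of linearly independent units. As a consequence, the optimal constant for
totally real orders is $(2n-2)^{1-n}$ in every degree. For maximal orders we show that it is the same when
$n\leq 6$, and for all $n$ under the $abc$ conjecture. We also prove that the unit lattices of extremal
orders converge, after scaling, to the root lattice $A_{n-1}$.
\end{abstract}

\maketitle

\section{Introduction}
A classical question about number fields asks how small the regulator can be when the degree is fixed and
the discriminant grows. The answer depends on the subfields: for instance, the regulator stays bounded
along the CM extensions of a given totally real field. The basic case is therefore that of a
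\emph{primitive} field $K$, whose only subfields are $\Q$ and $K$. It includes all fields of prime degree
and all fields with Galois group $S_n$.

Throughout the paper $K$ is primitive, of degree $n$, signature $(r_1,r_2)$ and unit rank
$r=r_1+r_2-1\geq1$, and $\cO$ is an order of $K$. We number the archimedean places $v=0,\ldots,r$, denote
their local degrees by $n_v\in\{1,2\}$, and set $\ell(u)\coloneqq(n_v\log|u|_v)_v$. Then
\[
 \Lambda\coloneqq\ell(\cO^*)\quad\text{is a lattice in}\quad
 \cH\coloneqq\{x\in\R^{r+1}: x_0+\cdots+x_r=0\}.
\]
We measure volumes in $\cH$ with the coordinates $x_1,\ldots,x_r$, so that the root lattice
$A_r\coloneqq\Z^{r+1}\cap\cH$ has covolume $1$ and the covolume of $\Lambda$ is the regulator $R$ of
$\cO$. We write $D\coloneqq|\disc\cO|$, and $R_K$, $D_K$ when $\cO$ is the maximal order.

Remak~\cite{Remak} proved that $R_K\gg_n(\log D_K)^r$. He bounded $D_K$ by the discriminant of a short
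unit, and found such a unit by the geometry of numbers. For totally real fields this method gives
(see~\cite{ADF})
\begin{equation}\label{eqRemak}
 R_K\geq(\rho_n-o(1))(\log D_K)^{n-1},\qquad
 \rho_n\coloneqq\frac1{\sqrt n}\Big(\frac{3}{\gamma_{n-1}(n^3-n)}\Big)^{(n-1)/2},
\end{equation}
where $\gamma_{n-1}$ is the Hermite constant. Later work went in the following directions.
\begin{itemize}
\item Pohst~\cite{Pohst} and Battistoni and Molteni~\cite{BM} found the best bound for the Vandermonde
      factor in Remak's argument. This improves the $o(1)$ in~\eqref{eqRemak} and leaves $\rho_n$
      unchanged.
\item Cusick~\cite{Cusick} studied cubic and quartic fields. The constant $\rho_3=1/16$ is optimal, as is
      $\rho_2=1/2$ (see also~\cite{CusickSpectrum}). For primitive totally real quartic fields he obtained
      $R_K\geq\log^3(D_K/16)/(80\sqrt{10})$, whose constant is $\rho_4$. Nakamula~\cite{Nakamula} pursued
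      the question of the smallest possible regulator by constructing families.
\item Silverman~\cite{Silverman} extended Remak's bound to imprimitive fields, and his constants were
      improved by Friedman~\cite{Friedman} and by Akhtari and Vaaler~\cite{AV}. For primitive fields the
      constant of~\cite{AV} is $(2r)!\,(r!)^{-3}(4n)^{-r}$. A version for non-maximal orders is proved by
      Dang, Gargava and Li~\cite{DGL}, who point out that their constants are not optimal.
\end{itemize}
In the totally real case the best of these constants have size $n^{-2n}e^{O(n)}$, and to our knowledge the
optimal one was not known for any $n\geq4$.

In the primitive case all these arguments compare the discriminant with one unit at a time. Here we compare
it with several units at once. Suppose that $i+1$ units have sizes arranged, at $i+1$ places, in a
triangular pattern such as
\begin{equation}\label{eqPattern}
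 \begin{array}{c|ccc}
      & u_0 & u_1 & u_2\\ \hline
  v_0 & =   & \leq& \leq\\
  v_1 & <   & =   & \leq\\
  v_2 & <   & <   & =
 \end{array}
\end{equation}
where each symbol compares $|u_k|_{v_j}$ with the largest value in its row. If the strict inequalities hold
with some room, then the units are linearly independent over $\Q$, and we show that their joint height is
at least $i\log D/(2n-2)-O_n(1)$. On the other hand, every $i$-th syzygy of a lattice ideal produces such
a pattern, and lower bounds for the degrees of the syzygies give a lower bound for the covolume. This
leads to the following results.

\begin{theorem}\label{thmMain}
Let $\cO$ be an order in a primitive field of degree $n$ and unit rank $r\geq1$, and let
$c_n\coloneqq n^{13n^2}$. If $\log D>c_n$, then
\[
 R\geq\Big(\frac{\log D-c_n}{2n-2}\Big)^{r}.
\]
\end{theorem}

\begin{theorem}\label{thmRigid}
Consider a sequence of orders in primitive totally real fields of fixed degree $n$, along which
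$D\to\infty$ and $R\sim(\log D/(2n-2))^{n-1}$. Then the lattices $\frac{2n-2}{\log D}\,\Lambda$ converge to
$A_{n-1}$.
\end{theorem}

\noindent
Let $\kappa(r_1,r_2)$ be the lower limit of $R/(\log D)^r$, as $D\to\infty$, over the orders in primitive
fields of signature $(r_1,r_2)$. Theorem~\ref{thmMain} determines it in the totally real case.

\begin{corollary}\label{corOrders}
For every $n\geq2$ we have $\kappa(n,0)=(2n-2)^{1-n}$.
\end{corollary}

\begin{corollary}\label{corFields}
As $K$ runs over the primitive totally real fields of degree $n$,
\[
 \liminf_{D_K\to\infty}\frac{R_K}{(\log D_K)^{n-1}}\geq\frac1{(2n-2)^{n-1}}.
\]
Equality holds for $n\leq6$, so the optimal constants for quartic, quintic and sextic fields are $1/216$,
$1/4096$ and $1/100000$. Under the $abc$ conjecture equality holds for every $n$.
\end{corollary}

\noindent
In particular Cusick's quartic constant is not optimal. When there are complex places we obtain $\kappa$ up
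to a factor which depends only on their number.

\begin{corollary}\label{corComplex}
For every signature with $r\geq1$ we have
\[
 (2n-2)^{-r}\leq\kappa(r_1,r_2)\leq(2n-2-r_2)^{-r}\leq e^{r_2/2}(2n-2)^{-r}.
\]
\end{corollary}

The paper is arranged as follows. Section~\ref{secCor} constructs orders with small regulator and deduces
the corollaries from Theorem~\ref{thmMain}. Section~\ref{secRecalls} collects the facts on lattice ideals
that we need. Section~\ref{secStair} uses them to bound the index of a sublattice of $A_r$ in terms of
patterns like~\eqref{eqPattern}. Section~\ref{secHeight} contains the estimate for the height of linearly
independent units. Theorems~\ref{thmMain} and~\ref{thmRigid} are proved in Sections~\ref{secMain}
and~\ref{secRigid}. Section~\ref{secFinal} compares the new constants with the old ones and describes what
remains open.

\section{Proof of the corollaries}\label{secCor}
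The lower bounds in the three corollaries are immediate from Theorem~\ref{thmMain}. For the upper bounds we
use a variant of the polynomials of Ankeny, Brauer and Chowla~\cite{ABC}.

\subsection{Proof of Corollaries~\ref{corOrders} and~\ref{corComplex}}
Call $F(y)=\prod_{j=0}^{n-1}(y-a_j)$ \emph{admissible} if $a_0<\cdots<a_{n-1}$ are integers and the $n-1$
critical values of $F$ are distinct. Admissible polynomials exist. Indeed, having distinct roots and
distinct critical values is a Zariski open condition on the roots, it is satisfied by $y^n-y$, and $\Z^n$
is Zariski dense in $\C^n$.

We use two results of Hilbert (see~\cite[Chapter~3 and \S4.4]{Serre}). If $F$ is admissible, then $F(y)-s$
has Galois group $S_n$ over $\Q(s)$. If a polynomial has Galois group $S_n$ over $\Q(t)$, then so do its
specializations at all integers $t$ outside a set of density zero.

Fix an admissible $F$ and a signature. Put $n_v=1$ for $0\leq v<r_1$ and $n_v=2$ for $r_1\leq v\leq r$, and
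define
\[
 G(y)\coloneqq\prod_{v=0}^r(y-a_v)^{n_v},\qquad f_t\coloneqq tG+t_0F-1.
\]
Here $t_0=0$ if $r_2=0$, in which case $G=F$. If $r_2>0$, then $t_0$ is a non-zero integer such that
$t_0F-1$ has Galois group $S_n$. In both cases $f_t$ has group $S_n$ over $\Q(t)$; in the second case this
follows by specializing at $t=0$.

\begin{proposition}\label{propFamily}
Let $t\to-\infty$ through integers for which $f_t$ has Galois group $S_n$, and let $\theta$ be a root of
$f_t$. Then $\Q(\theta)$ is primitive of signature $(r_1,r_2)$, and $\cO_t\coloneqq\Z[1/(\theta-a_0)]$ is an
order in it with
\[
 D=|\disc f_t|\asymp|t|^{2n-2-r_2},\qquad R\leq(\log|t|+O(1))^r.
\]
\end{proposition}
\begin{proof}
The field is primitive because $S_n$ is a primitive group. Let
$b_v\coloneqq\prod_{w\neq v}(a_v-a_w)^{n_w}$, and note that $b_v>0$ if $n_v=2$. As $t\to-\infty$, the
polynomial $f_t(a_v+z|t|^{-1/n_v})$ tends to $-b_vz^{n_v}-1$ coefficientwise. Hence the $n$ roots of $f_t$
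are
\begin{equation}\label{eqRoots}
 a_v+|t|^{-1/n_v}(\zeta+o(1)),\qquad b_v\zeta^{n_v}=-1,\quad 0\leq v\leq r.
\end{equation}
Near $a_v$ there is one real root if $n_v=1$, and a pair of non-real roots at distance $\asymp|t|^{-1/2}$
from each other if $n_v=2$. This gives the signature and a numbering of the places. Since the leading
coefficient is $t+t_0$, it also gives $|\disc f_t|\asymp|t|^{2n-2-r_2}$.

Since $f_t(a_v)=-1$, each $\xi_v\coloneqq1/(\theta-a_v)$ is an algebraic integer. The minimal polynomial of
$\xi_0$ is $-x^nf_t(a_0+1/x)$, which has the same discriminant as $f_t$. For $1\leq v\leq r$ the number
\[
 \varepsilon_v\coloneqq\frac{\theta-a_v}{\theta-a_0}=1+(a_0-a_v)\xi_0\in\cO_t
\]
has the integral inverse $1+(a_v-a_0)\xi_v$, so it is a unit of $\cO_t$. By~\eqref{eqRoots} we have
$\ell(\varepsilon_v)=(e_0-e_v)\log|t|+O(1)$, where $e_0,\ldots,e_r$ is the standard basis. These vectors
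span a sublattice of $\Lambda$ of covolume $(\log|t|+O(1))^r$.
\end{proof}

\noindent
Thus $\kappa(r_1,r_2)\leq(2n-2-r_2)^{-r}$. The last inequality of Corollary~\ref{corComplex} follows from
$1+x\leq e^x$ and $2r\leq2n-2-r_2$. Corollary~\ref{corOrders} is the case $r_2=0$.

\subsection{Proof of Corollary~\ref{corFields}}
Let $r_2=0$, so that $f_t=tF-1$. The regulator of the maximal order is at most that of $\cO_t$. It is
therefore enough to show that the index of $\cO_t$ in the maximal order is bounded for a set of negative
$t$ of positive density. We need the following result. Part a) is~\cite[Theorem~1.2]{BB} and part b)
is~\cite[Theorem~1]{Granville}.

\begin{proposition}\label{propSieve}
Let $W\in\Z[x]$ be non-constant, with no repeated root and no fixed prime divisor. The positive integers
$x$ for which $W(x)$ is squarefree have positive density if either
\emph{a)} every irreducible factor of $W$ has degree at most $3$, or
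\emph{b)} the $abc$ conjecture holds.
\end{proposition}

We have
\[
 \disc f_t=\pm t^{n-1}\delta(t),\qquad \delta(t)\coloneqq n^n\prod_{F'(c)=0}(tF(c)-1)\in\Z[t].
\]
The critical values are distinct and non-zero, so $t\delta(t)$ has no repeated root. Choose an integer $b$
with $M\coloneqq b\,\delta(b)\neq0$, and put $t=b-|M|x$ and $W(x)\coloneqq t\delta(t)/M$. Then $W\in\Z[x]$
and $W(0)=1$, so $W$ has no fixed prime divisor. Suppose that $W(x)$ is squarefree, and let $p$ be a prime.
\begin{itemize}
\item If $p\nmid M$ and $p\mid t$, then $p^2\nmid t$. The minimal polynomial of $\xi_0$, which is
      $X^n-t\prod_{j\geq1}(1+(a_0-a_j)X)$, is then Eisenstein at $p$. So $p$ does not divide the index.
\item If $p\nmid Mt$, then $p^2\nmid\disc f_t$, and again $p$ does not divide the index.
\item If $p\mid M$, then $\operatorname{ord}_p(\disc f_t)\leq(n-1)(\operatorname{ord}_pM+1)$.
\end{itemize}
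Hence the index is bounded. This proves the claim under the $abc$ conjecture. It proves it unconditionally
whenever $F$ has at least $n-4$ rational critical points, because each of them gives a linear factor of
$\delta$. For $n\leq4$ any admissible $F$ will do. For $n=5,6$ we exhibit one, writing $w_1,w_2,\ldots$ for
its critical values from left to right.
\begin{itemize}
\item $F=(y+12)(y+2)(y-3)(y-6)(y-12)$ has $F'(0)=0$. Its critical values are distinct, since
\[
 w_4\leq F(10)=-14784<w_2=-5184<0<w_3\leq 18\cdot8\cdot\tfrac94\cdot9<46656=F(-6)\leq w_1 .
\]
\item $F=(y+24)(y-75)(y-80)(y-150)(y-200)(y-240)$ has $F'(0)=F'(120)=0$. Its negative critical values are
      $w_1=F(0)<-10^{12}$, $w_3=F(120)>-10^{11}$ and $w_5$, and
\[
 -10^{12}<-264\cdot165\cdot160\cdot90\cdot400\leq w_5\leq F(225)<-10^{11}.
\]
      The positive ones satisfy
      $w_2\leq104\cdot\frac{25}4\cdot75\cdot125\cdot165<10^{10}<F(175)\leq w_4$.
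\end{itemize}
This completes the proof of Corollary~\ref{corFields}.

\section{Recalls on lattice ideals}\label{secRecalls}
The material of this section is known; we include the short proofs. Let $\Gamma$ be a sublattice of $A_r$ of
finite index $N$, and let $S\coloneqq\C[s_0,\ldots,s_r]$. The \emph{lattice ideal} $I_\Gamma\subset S$ is
spanned by the binomials $s^a-s^b$ with $a,b\in\N^{r+1}$ and $a-b\in\Gamma$. The ring $S/I_\Gamma$ is graded
by $\Z^{r+1}/\Gamma$. Its component of class $[a]$ is one-dimensional if $\beta\leq a$ for some
$\beta\in\Gamma$ (inequalities between vectors are coordinatewise), and it is zero otherwise. This grading
refines the usual one, with $[a]$ in degree $|a|\coloneqq\sum_va_v$. In each large degree all the $N$
classes meet $\N^{r+1}$, so $I_\Gamma$ defines a finite subscheme of $\PP^r$ of length $N$.

For $a\in\Z^{r+1}$ and $\beta\leq a$ put $X_\beta\coloneqq\{v:\beta_v<a_v\}$, and consider the simplicial
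complex
\[
 \Delta_a\coloneqq\bigcup_{\beta\in\Gamma,\ \beta\leq a}2^{X_\beta}.
\]
A set $X\subseteq\{0,\ldots,r\}$ belongs to $\Delta_a$ exactly when $S/I_\Gamma$ is non-zero in the class
of $a-\sum_{v\in X}e_v$. Hence the component of class $[a]$ of the Koszul complex of $S/I_\Gamma$ is the
augmented chain complex of $\Delta_a$, and (see~\cite[Chapter~9]{MS})
\begin{equation}\label{eqTor}
 \Tor_i^S(S/I_\Gamma,\C)_{[a]}\cong\widetilde H_{i-1}(\Delta_a;\C).
\end{equation}

The next statement is a case of the lower bound in the multiplicity conjecture of Huneke and Srinivasan
(see~\cite{HS}). It was proved by Eisenbud and Schreyer~\cite{ES} as a consequence of the conjectures of
Boij and S\"oderberg~\cite{BS}, and the use of line bundles on $(\PP^1)^r$ below comes from their work.

\begin{proposition}\label{propMult}
Let $I\subset S$ be a homogeneous ideal defining a finite scheme $Z\subset\PP^r$ of length $N$, and let
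$1\leq d_1\leq\cdots\leq d_r$ be integers. Suppose that there is a graded free resolution
$0\to F_r\to\cdots\to F_1\to I\to0$ in which $F_i$ is generated in degrees at least $d_i$. Then
$N\geq d_1\cdots d_r/r!$.
\end{proposition}
\begin{proof}
The quotient map $\pi:(\PP^1)^r\to\operatorname{Sym}^r\PP^1=\PP^r$ is finite and flat of degree $r!$, and it
pulls the hyperplane bundle back to the line bundle of multidegree $(1,\ldots,1)$. So
$Z'\coloneqq\pi^{-1}(Z)$ has length $r!N$, and the sheaves $\pi^*\widetilde F_i$ resolve its ideal sheaf
$\mathcal I_{Z'}$. Let $L$ be the line bundle of multidegree $(d_1-1,\ldots,d_r-1)$. Then
$\pi^*\widetilde F_i\otimes L$ is a sum of line bundles whose first $i$ degrees are negative. By the
K\"unneth formula $H^{i-1}(\pi^*\widetilde F_i\otimes L)=0$ for every $i\geq1$. Splitting the resolution
into short exact sequences, we get $H^0(\mathcal I_{Z'}\otimes L)=0$. Therefore $H^0(L)$, of dimension
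$d_1\cdots d_r$, injects into $H^0(L|_{Z'})$, of dimension $r!N$.
\end{proof}

\section{Staircases and the index of a lattice}\label{secStair}
The \emph{height} of a sequence of vectors $x_0,\ldots,x_i\in\cH$ is
\[
 h(x_0,\ldots,x_i)\coloneqq\sum_{v=0}^r\max_kx_{k,v}.
\]
A sequence $\beta_0,\ldots,\beta_i\in A_r$ is a \emph{staircase of length $i$} if there are indices
$v_0,\ldots,v_i$ such that
\[
 \beta_{k,v_j}\leq\beta_{j,v_j}\quad\text{for all $k$ and $j$, with strict inequality when $k<j$.}
\]
This is the pattern~\eqref{eqPattern}. The indices $v_j$ are necessarily distinct, so $i\leq r$. Translation
by an element of $A_r$ preserves both staircases and heights.

The following lemma extracts a staircase from a syzygy. It reflects the familiar fact that the Betti
numbers of a monomial ideal are carried by chains of least common multiples~\cite{GPW}.

\begin{lemma}\label{lemChain}
Let $\cX$ be a non-empty family of subsets of a non-empty finite set $V$, and let
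$\Delta\coloneqq\bigcup_{X\in\cX}2^X$. If $\widetilde H_{i-1}(\Delta;\C)\neq0$ for some $i\geq0$, then there
are $X_0,\ldots,X_i\in\cX$ with
\[
 V\supsetneq X_0\supsetneq X_0\cap X_1\supsetneq\cdots\supsetneq X_0\cap\cdots\cap X_i.
\]
\end{lemma}
\begin{proof}
A non-empty simplex is acyclic, so $V\notin\cX$. This settles the case $i=0$, and we continue by induction.
Let $i\geq1$. After discarding members of $\cX$, we may assume that $\cX$ is minimal with
$\widetilde H_{i-1}(\Delta;\C)\neq0$. Then $\cX$ has at least two members and none of them is empty. Choose
$X_0\in\cX$, and let $\Delta'$ be the complex generated by the other members. The groups
$\widetilde H_{i-1}$ of $\Delta'$ and of $2^{X_0}$ vanish, so the Mayer--Vietoris sequence gives
$\widetilde H_{i-2}(\Delta'\cap2^{X_0};\C)\neq0$. The complex $\Delta'\cap2^{X_0}$ is generated by the
subsets $X_0\cap X$ of $X_0$, with $X\in\cX\setminus\{X_0\}$. The inductive hypothesis, applied with $X_0$
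in place of $V$, completes the chain.
\end{proof}

\begin{proposition}\label{propIndex}
Let $\Gamma\subseteq A_r$ have finite index $N$, and let $0<d_1\leq\cdots\leq d_r$ be real numbers. Suppose
that, for $1\leq i\leq r$, every staircase of length $i$ in $\Gamma$ has height at least $d_i$. Then
\[
 N\geq\prod_{i=1}^r\frac{d_i}{i}.
\]
\end{proposition}
\begin{proof}
Heights of integer vectors are integers, so we may replace $d_i$ by $\lceil d_i\rceil$. Suppose that the
group~\eqref{eqTor} is non-zero, with $i\geq1$. Lemma~\ref{lemChain} gives $\beta_0,\ldots,\beta_i\in\Gamma$,
all $\leq a$, and indices $v_j$ which lie in $X_{\beta_k}$ for every $k<j$ but not in $X_{\beta_j}$. This
means that $\beta_{j,v_j}=a_{v_j}>\beta_{k,v_j}$ for $k<j$. Hence the $\beta_j$ form a staircase, so
$i\leq r$ and
\[
 |a|\geq h(\beta_0,\ldots,\beta_i)\geq d_i.
\]
The minimal free resolution of $I_\Gamma$ therefore satisfies the hypothesis of
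Proposition~\ref{propMult}.
\end{proof}

\section{The height of linearly independent units}\label{secHeight}
This is the only step in which primitivity is used. For $\Q$-subspaces $U,V\subseteq K$, let $UV$ be the
span of their products. Hou, Leung and Xiang~\cite{HLX} proved the following analogue of Kneser's theorem:
if $U$ and $V$ are non-zero, then $\dim UV\geq\dim U+\dim V-\dim K'$, where $K'$ is the subfield
$\{x\in K:xUV\subseteq UV\}$. Since $K$ is primitive, we obtain
\begin{equation}\label{eqKneser}
 \dim UV\geq\min(n,\dim U+\dim V-1).
\end{equation}
This theorem was applied to the successive minima of orders by Vemulapalli~\cite{Vemulapalli}, and we use it
in a similar way.

Let $\sigma$ run over the $n$ embeddings of $K$ in $\C$, and let
$\lambda_0\leq\cdots\leq\lambda_{n-1}$ be the successive minima of $\cO$ for the norm
$\|x\|\coloneqq\max_\sigma|\sigma x|$. We have $\lambda_0=1$, and Minkowski's second theorem gives
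$\lambda_1\cdots\lambda_{n-1}\leq(2/\pi)^{r_2}\sqrt D\leq\sqrt D$. Put
\[
 m\coloneqq\frac{\log D}{2n-2},\qquad
 E_i\coloneqq(n-1)m-\sum_{j=1}^{n-1-i}\log\lambda_j\qquad(1\leq i\leq n-1).
\]
The numbers $\log\lambda_1,\ldots,\log\lambda_{n-1}$ are non-negative and non-decreasing, and their mean is
at most $m$. Hence
\begin{equation}\label{eqE}
 E_1\leq\cdots\leq E_{n-1}=(n-1)m\qquad\text{and}\qquad E_i\geq im.
\end{equation}

\begin{proposition}\label{propHeight}
Let $i\geq1$, and let $u_0,\ldots,u_i\in\cO^*$ be linearly independent over $\Q$. Then
\[
 h(\ell(u_0),\ldots,\ell(u_i))\geq E_i-\frac n2\log n.
\]
\end{proposition}
\begin{proof}
Let $B_\sigma\coloneqq\max_k|\sigma u_k|$, so that the height in the statement is
$h=\sum_\sigma\log B_\sigma$. Let $\lambda'_0\leq\cdots\leq\lambda'_{n-1}$ be the successive minima of $\cO$
for the norm $\|x\|'\coloneqq\max_\sigma|\sigma x|/B_\sigma$.

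Take linearly independent $x_0,\ldots,x_{n-1}\in\cO$ with $\|x_j\|=\lambda_j$, and let
$0\leq j\leq n-1-i$. The products $u_kx_l$ with $l\leq j$ satisfy $\|u_kx_l\|'\leq\lambda_j$, and
by~\eqref{eqKneser} they span a space of dimension at least $i+j+1$. Thus $\lambda'_{i+j}\leq\lambda_j$. In
particular $\lambda'_0,\ldots,\lambda'_i\leq1$, and so
\[
 \lambda'_0\cdots\lambda'_{n-1}\leq\lambda_1\cdots\lambda_{n-1-i}=\sqrt D\,e^{-E_i}.
\]
Now take linearly independent $y_0,\ldots,y_{n-1}\in\cO$ with $\|y_j\|'=\lambda'_j$. Hadamard's inequality
gives
\[
 \sqrt D\leq|\det(\sigma y_j)|=e^h|\det(\sigma y_j/B_\sigma)|
 \leq e^hn^{n/2}\lambda'_0\cdots\lambda'_{n-1}.
\]
The two displayed inequalities prove the claim.
\end{proof}

\noindent
{\bf Remark:} for $i=1$ the resulting bound $h\geq im-O_n(1)$ is a weak form of Remak's estimate. For
maximal orders with $2$-homogeneous Galois group it is dual, by transference, to an estimate of
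Fr\k{a}czyk, Harcos and Maga~\cite{FHM}, who use ramification theory.

\section{Proof of Theorem~\ref{thmMain}}\label{secMain}
Put $Q\coloneqq n^{13}$, $\eta_0\coloneqq4n\log n$ and $\eta_1\coloneqq\eta_0Q^{r^2}$. We prove the
following more precise statement.

\begin{proposition}\label{propPrecise}
If $m>2\eta_1$, then $\displaystyle R\geq\prod_{i=1}^r\Big(\frac{E_i}i-2\eta_1\Big)$.
\end{proposition}

\noindent
Theorem~\ref{thmMain} follows from this, because $E_i/i\geq m$ and
$(2n-2)\cdot2\eta_1\leq n^{7+13(n-1)^2}\leq c_n$.

To apply Proposition~\ref{propIndex} we have to approximate $\Lambda$ by a multiple of a sublattice of
$A_r$. The error must be small compared with the mesh, so that a strict inequality between integer
coordinates forces a real gap between the sizes of the units. We write $|\cdot|_1$ and $|\cdot|_2$ for the
$\ell^1$ and Euclidean norms on $\cH$, and we assume $m>2\eta_1$ from now on.

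\subsection{Rounding the unit lattice}
\begin{lemma}\label{lemRound}
There are a number $\eta\in[\eta_0,\eta_1]$ and an invertible linear map $T:\cH\to\cH$ such that
$\Gamma\coloneqq\eta^{-1}T\Lambda$ is contained in $A_r$ and
\[
 |Tx-x|_1\leq\tau|x|_1\quad\text{for all $x\in\cH$,}\qquad
 \text{where }\tau\coloneqq\frac{2\eta}{n^8m}<\frac12.
\]
\end{lemma}
\begin{proof}
Let $x=\ell(u)$ be a non-zero element of $\Lambda$. Then $1$ and $u$ are linearly independent, so
Proposition~\ref{propHeight} gives $|x|_1=2h(0,x)\geq2m-n\log n\geq m$. Hence $|x|_2\geq m/\sqrt n$.

By Banaszczyk's transference theorem~\cite{Banaszczyk}, the first minimum of a Euclidean lattice of rank $r$
times the last minimum of its dual is at most $r$. Moreover, a lattice of rank $r$ has a basis whose vectors
are at most $r$ times as long as its last minimum~\cite[Chapter~V, Lemma~8]{Cassels}. So the dual of
$\Lambda$ has a basis $b_1^*,\ldots,b_r^*$ with $|b_k^*|_2\leq r^2\sqrt n/m$. Let $b_1,\ldots,b_r$ be the
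dual basis of $\Lambda$. Every $x\in\cH$ equals $\sum_k\langle x,b_k^*\rangle b_k$, and
\begin{equation}\label{eqCoeff}
 \sum_k|\langle x,b_k^*\rangle|\leq n^4|x|_1/m.
\end{equation}

By Dirichlet's theorem there are an integer $q$ with $1\leq q\leq Q^{r^2}$ and integers $p_{k,v}$ such that
$|qb_{k,v}/\eta_1-p_{k,v}|\leq1/Q$ for $1\leq k,v\leq r$. Put $\eta\coloneqq\eta_1/q$, and choose $p_{k,0}$
so that $p_k\in A_r$. Then $|\eta p_k-b_k|_1\leq2r\eta/Q$. Define $T$ by $Tb_k=\eta p_k$.
By~\eqref{eqCoeff},
\[
 |Tx-x|_1\leq\frac{2r\eta}Q\cdot\frac{n^4|x|_1}m\leq\tau|x|_1.
\]
Finally $\tau<1/2$ because $m>2\eta$, and so $T$ is invertible.
\end{proof}

\subsection{Estimate for the staircases}
\begin{lemma}\label{lemStair}
For $1\leq i\leq r$, every staircase of length $i$ in $\Gamma$ has height at least $(E_i-\eta)/\eta$.
\end{lemma}
\begin{proof}
Let $\beta_0,\ldots,\beta_i$ be a staircase with indices $v_0,\ldots,v_i$. Let $a$ be the coordinatewise
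maximum of the $\beta_k$, so that the height is $|a|$. We may assume that $\beta_0=0$, by translation, and
that $\eta|a|\leq E_i\leq nm$, since otherwise there is nothing to prove. Then $a\geq0$. As $\beta_k\leq a$
and the coordinates of $\beta_k$ have sum zero, we get $|\beta_k|_1\leq2|a|$.

Let $x_k\coloneqq T^{-1}(\eta\beta_k)\in\Lambda$. By Lemma~\ref{lemRound} we have
$|x_k|_1\leq2\eta|\beta_k|_1\leq4nm$, and therefore
\begin{equation}\label{eqClose}
 |x_k-\eta\beta_k|_1\leq4nm\tau=\frac{8\eta}{n^7}\leq\omega\coloneqq\frac\eta{8n}.
\end{equation}
Choose units $u_k$ with $\ell(u_k)=x_k$, and an embedding $\sigma_j$ for each place $v_j$. Consider the
matrix with entries
\[
 M_{jk}\coloneqq\sigma_j(u_k)\exp(-\eta a_{v_j}/n_{v_j}),\qquad0\leq j,k\leq i.
\]
We have $\log|M_{jk}|=(x_{k,v_j}-\eta a_{v_j})/n_{v_j}$. Moreover $\beta_{j,v_j}=a_{v_j}$, while
$\beta_{k,v_j}\leq a_{v_j}-1$ for $k<j$. So~\eqref{eqClose} gives
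\[
 |M_{jj}|\geq e^{-\omega},\qquad|M_{jk}|\leq e^{\omega}\ \text{ for all $j,k$},\qquad
 |M_{jk}|\leq e^{\omega-\eta/2}\ \text{ for $k<j$}.
\]
The matrix has size at most $n$. In the expansion of its determinant, every term except the diagonal one
contains an entry with $k<j$. The ratio of such a term to the diagonal term is thus at most
$e^{2n\omega-\eta/2}=e^{-\eta/4}\leq n^{-n}$ in absolute value. There are fewer than $n^n$ such terms, so
the determinant is not zero.

It follows that $u_0,\ldots,u_i$ are linearly independent over $\Q$. By Proposition~\ref{propHeight}
and~\eqref{eqClose},
\[
 \eta|a|\geq h(x_0,\ldots,x_i)-n\omega\geq E_i-\frac n2\log n-\frac\eta8\geq E_i-\eta.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{propPrecise}}
Let $N$ be the index of $\Gamma$ in $A_r$. Comparing covolumes, we find $\eta^rN=|\det T|\,R$. The
eigenvalues of $T$ have absolute value at most $1+\tau$, so $|\det T|\leq(1+\tau)^r$. By~\eqref{eqE} the
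numbers $d_i\coloneqq(E_i-\eta)/\eta$ are positive and non-decreasing. Lemma~\ref{lemStair} and
Proposition~\ref{propIndex} now give
\[
 R\geq\prod_{i=1}^r\frac{E_i-\eta}{i(1+\tau)}.
\]
Since $\tau E_i\leq\tau nm\leq\eta$, the $i$-th factor is at least
$E_i/i-\eta-\tau E_i\geq E_i/i-2\eta_1>0$. This proves Proposition~\ref{propPrecise}, and with it
Theorem~\ref{thmMain}.\qed

\section{Proof of Theorem~\ref{thmRigid}}\label{secRigid}
For $n=2$ the lattice $\Lambda$ is generated by $(R,-R)$ and the claim is clear. Let $n\geq3$. In
Proposition~\ref{propPrecise} we keep the factor with $i=n-2$ and use $E_i\geq im$ in the others. As
$E_{n-2}=(n-1)m-\log\lambda_1$, we obtain
\[
 \frac R{m^{n-1}}\geq(1-o(1))\,\frac{(n-1)m-\log\lambda_1}{(n-2)m}.
\]
The left side tends to $1$, so $\log\lambda_1\geq(1-o(1))m$. Every unit $u\neq\pm1$ is linearly independent
of $1$, and hence both $\|u\|$ and $\|u^{-1}\|$ are at least $\lambda_1$.

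By Mahler's compactness theorem the lattices $m^{-1}\Lambda$ stay in a compact set. Each of their limit
points $\Lambda_\infty$ has covolume $1$ and satisfies
\begin{equation}\label{eqLimit}
 \max_vx_v\geq1\quad\text{and}\quad\min_vx_v\leq-1\qquad\text{for all non-zero $x\in\Lambda_\infty$}.
\end{equation}
It remains to show that these properties force $\Lambda_\infty=A_{n-1}$.

The Voronoi cell of $A_{n-1}$ is $P\coloneqq\{p\in\cH:\max_vp_v-\min_vp_v\leq1\}$, and it has volume $1$.
By~\eqref{eqLimit} its translates by $\Lambda_\infty$ have disjoint interiors, so they tile $\cH$. Consider
the vertex $y\coloneqq e_0-\frac1n(1,\ldots,1)$ of $P$. Suppose that $y=p+x$ with $p\in P$ and
$0\neq x\in\Lambda_\infty$, and choose $v,w$ with $x_v\geq1$ and $x_w\leq-1$. Then
\[
 1\geq p_w-p_v=(y_w-y_v)+(x_v-x_w)\geq-1+2.
\]
Equality must hold throughout. Hence $v=0$, $x_0=1$ and $x_w=-1$, which gives $p_0=-1/n$ and $p_w=1-1/n$.
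All coordinates of $p$ are then at least $-1/n$, and their sum is zero. So $p=e_w-\frac1n(1,\ldots,1)$, that
is, $x=e_0-e_w$.

Thus the tiles containing $y$ are among the $n$ cells $P$ and $P+e_0-e_w$, with $1\leq w\leq n-1$. These
cells all contain $y$ and have disjoint interiors, so each of them is needed to cover a neighbourhood of
$y$. Therefore $\Lambda_\infty$ contains all the vectors $e_0-e_w$. It then contains $A_{n-1}$, and the two
lattices coincide because they have the same covolume.\qed

\section{Final remarks on the results}\label{secFinal}
The table compares the reciprocal of the constant in~\eqref{eqRemak} with the reciprocal of the optimal
one.
\begin{center}\small
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
degree $n$ & 2 & 3 & 4 & 5 & 6 & 7 & 8\\ \hline
$1/\rho_n$ & 2 & 16 & $252.98\ldots$ & $7155.4\ldots$ & $2.84\cdot10^5$ & $1.72\cdot10^7$ & $1.39\cdot10^9$\\ \hline
$(2n-2)^{n-1}$ & 2 & 16 & 216 & 4096 & $10^5$ & $2.99\cdot10^6$ & $1.05\cdot10^8$\\ \hline
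\end{tabular}
\end{center}
Since $\gamma_{n-1}\asymp n$, the gain in degree $n$ is a factor $n^ne^{O(n)}$. The additive constant $c_n$,
on the other hand, is very large, because of the use of Dirichlet's theorem in Lemma~\ref{lemRound}.
Theorem~\ref{thmMain} is thus a statement about large discriminants, and it does not help in tabulating the
smallest regulators of a given signature.

For fields of degree $n\geq7$ the lower bound in Corollary~\ref{corFields} is unconditional, but we have not
proved its sharpness without the $abc$ conjecture. By Section~\ref{secCor} it would be enough to know that
a single polynomial $W$ of degree $n$, of the form considered there, is squarefree on a set of positive
density.

We have not determined $\kappa(r_1,r_2)$ in general when $r_2>0$, and in some signatures of small degree the
classical method gives a better constant than Theorem~\ref{thmMain}. We conjecture that the orders of
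Proposition~\ref{propFamily} are always extremal, that is,
\[
 \kappa(r_1,r_2)=(2n-2-r_2)^{-r}.
\]
This holds for $r_2=0$ by Corollary~\ref{corOrders}. It also holds for the signatures $(1,1)$ and $(0,2)$,
where the discriminant of a fundamental unit gives $\log D\leq3R+O(1)$ and $\log D\leq4R+O(1)$. A proof in
general would probably have to use the arguments of the units at the complex places, which our staircases
ignore.

\begin{thebibliography}{99}
\bibitem{AV} S.~Akhtari and J.~D.~Vaaler, \emph{Lower bounds for regulators of number fields in terms of their discriminants}, J. Th\'eor. Nombres Bordeaux \textbf{35} (2023), 259--282.
\bibitem{ABC} N.~C.~Ankeny, R.~Brauer and S.~Chowla, \emph{A note on the class-numbers of algebraic number fields}, Amer. J. Math. \textbf{78} (1956), 51--61.
\bibitem{ADF} S.~Astudillo, F.~Diaz y Diaz and E.~Friedman, \emph{Sharp lower bounds for regulators of small-degree number fields}, J. Number Theory \textbf{167} (2016), 232--258.
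\bibitem{Banaszczyk} W.~Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.
\bibitem{BM} F.~Battistoni and G.~Molteni, \emph{Generalization of a Pohst's inequality}, J. Number Theory \textbf{228} (2021), 73--86.
\bibitem{BS} M.~Boij and J.~S\"oderberg, \emph{Graded Betti numbers of Cohen--Macaulay modules and the multiplicity conjecture}, J. London Math. Soc. (2) \textbf{78} (2008), 85--106.
\bibitem{BB} A.~R.~Booker and T.~D.~Browning, \emph{Square-free values of reducible polynomials}, Discrete Anal. (2016), Paper No.~8.
\bibitem{Cassels} J.~W.~S.~Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.
\bibitem{Cusick} T.~W.~Cusick, \emph{Lower bounds for regulators}, Number theory, Noordwijkerhout 1983, Lecture Notes in Math. 1068, Springer, 1984, 63--73.
\bibitem{CusickSpectrum} T.~W.~Cusick, \emph{The regulator spectrum for totally real cubic fields}, Monatsh. Math. \textbf{112} (1991), 217--220.
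\bibitem{DGL} N.-T.~Dang, N.~Gargava and J.~Li, \emph{Density of shapes of periodic tori in arbitrary rank}, arXiv:2611.39831.
\bibitem{ES} D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 859--888.
\bibitem{FHM} M.~Fr\k{a}czyk, G.~Harcos and P.~Maga, \emph{Counting bounded elements of a number field}, Int. Math. Res. Not. (2022); arXiv:1907.01116.
\bibitem{Friedman} E.~Friedman, \emph{Analytic formulas for the regulator of a number field}, Invent. Math. \textbf{98} (1989), 599--622.
\bibitem{GPW} V.~Gasharov, I.~Peeva and V.~Welker, \emph{The lcm-lattice in monomial resolutions}, Math. Res. Lett. \textbf{6} (1999), 521--532.
\bibitem{Granville} A.~Granville, \emph{$ABC$ allows us to count squarefrees}, Int. Math. Res. Not. (1998), 991--1009.
\bibitem{HS} J.~Herzog and H.~Srinivasan, \emph{Bounds for multiplicities}, Trans. Amer. Math. Soc. \textbf{350} (1998), 2879--2902.
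\bibitem{HLX} X.-D.~Hou, K.~H.~Leung and Q.~Xiang, \emph{A generalization of an addition theorem of Kneser}, J. Number Theory \textbf{97} (2002), 1--9.
\bibitem{MS} E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative algebra}, Grad. Texts in Math. 227, Springer, 2005.
\bibitem{Nakamula} K.~Nakamula, \emph{On certain number fields with small regulators}, RIMS K\^oky\^uroku \textbf{837} (1993), 130--141.
\bibitem{Pohst} M.~Pohst, \emph{Regulatorabsch\"atzungen f\"ur total reelle algebraische Zahlk\"orper}, J. Number Theory \textbf{9} (1977), 459--492.
\bibitem{Remak} R.~Remak, \emph{\"Uber Gr\"ossenbeziehungen zwischen Diskriminante und Regulator eines algebraischen Zahlk\"orpers}, Compositio Math. \textbf{10} (1952), 245--285.
\bibitem{Serre} J.-P.~Serre, \emph{Topics in Galois theory}, 2nd ed., A K Peters, 2008.
\bibitem{Silverman} J.~H.~Silverman, \emph{An inequality relating the regulator and the discriminant of a number field}, J. Number Theory \textbf{19} (1984), 437--442.
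\bibitem{Vemulapalli} S.~Vemulapalli, \emph{Bounds on successive minima of orders in number fields and scrollar invariants of curves}, arXiv:2207.10522.
\end{thebibliography}

\end{document}
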